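\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\bar}{\overline}
\renewcommand{\phi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\bb}{\frac{\sqrt{-1}}{2\pi}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\title[Rationality of Weil-Petersson integrals]{On the rationality of the
Weil-Petersson volume and Chern numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents

\section{Introduction}

In this paper, we give a short proof of a theorem of Lu and Sun~\cite{LS}:
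on a moduli space of polarized Calabi-Yau manifolds, every integral of a
product of the Weil-Petersson form and its Ricci form is rational. We work
in their general setting of Weil-Petersson varieties, recalled in
\S\ref{pre}.

Such varieties are usually not compact, so the problem is to show that
nothing is lost at infinity. The classical criterion is
Mumford's~\cite{Mu}. It asks for three bounds near the boundary: one on the
metric, one on the connection and one on the curvature. We shall use only
the first of them.

The reason is that the two forms in question are integer combinations of
the Chern forms of $F^n$ and $\det F^{n-1}$, which are semipositive. For
semipositive forms, Stokes' theorem gives an inequality with no error term:
adding $\sqrt{-1}\pa\bar\pa$ of an exhaustion function cannot decrease the
volume. Let $\sigma$ be a section defining the boundary divisor, and put
$\psi=-\log\|\sigma\|^2$. The potential $u$ of either Chern form, relative
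to a smooth metric on the compactification, is $O(\log\psi)$. So
$\eps\psi+u$ and $\eps\psi-u$ are \emph{both} exhaustion functions. This
gives two opposite inequalities, which become an equality as $\eps\to0$.
In this way we obtain the two main results of~\cite{LS}.

\begin{theorem}[Lu-Sun]\label{thm11}
If $(M,\omega_{WP})$ is a Weil-Petersson variety of dimension $m$, then
$\int_M\omega_{WP}^m\in\mathbb Q$.
\end{theorem}

\begin{theorem}[Lu-Sun]\label{thm12}
For every $q$-dimensional subvariety $X$ of $M$ and all integers
$k,l\geq0$ with $k+l=q$, the integral
\[
\int_X\Ric(\omega_{WP})^k\wedge\omega_{WP}^l
\]
converges absolutely and belongs to $\mathbb Q$.
\end{theorem}

Here $\Ric(\omega_{WP})$ is the Ricci form of $M$. One may also read the
statement with the Ricci form of the metric induced on $X$. The same
argument, run on a projective bundle, proves that version, and it treats
the higher Chern forms at the same time.

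\begin{theorem}\label{thm13}
Let $V$ be either $TM|_X$ or the tangent bundle of the smooth part of $X$,
with the Weil-Petersson metric $g$. If $k_1+\cdots+k_s+l=q$, then
\[
\int_Xc_{k_1}(V,g)\wedge\cdots\wedge c_{k_s}(V,g)\wedge\omega_{WP}^l
\]
converges absolutely and belongs to $\mathbb Q$.
\end{theorem}

Several proofs of these results, or of parts of them, are known. Lu and Sun
dominate the forms by a Poincar\'e metric, using the curvature of Lu's
Hodge metric and Yau's Schwarz lemma. They then construct cut-off functions
with controlled Hessian, analyze the degeneration of the volume form, and
prove two integrability lemmas. Todorov~\cite{To} approached the volume
through Mumford's criterion. The shortest derivation we know of is that of
Liu and Yin~\cite{LY}. They write $TM$ in terms of Hodge bundles, as we do,
and quote the theorems of Cattani-Kaplan-Schmid~\cite{CKS} and
Koll\'ar~\cite[\S5]{Ko} on Chern forms of Hodge metrics. The analysis then
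lies in those theorems, which rest on the $SL_2$-orbit theorem in several
variables and on estimates for the derivatives of the metric. The
rationality for higher Chern forms was conjectured in~\cite{LS}. Lu and
Douglas~\cite{LD} proved it for Hodge bundles and for Calabi-Yau moduli,
again by the $SL_2$-orbit theorem.

The proof below needs no $SL_2$-orbit theorem, no Poincar\'e metric, and no
growth estimate for a derivative of the metric. From Hodge theory it takes
only Griffiths' curvature formula and the Nilpotent Orbit theorem, and the
latter is built into the definition of a Weil-Petersson variety. The
remaining analysis is one integration by parts and the maximum principle on
a punctured disk.

The individual ideas have precedents. Lemma~\ref{comp} is a smooth case of
the comparison principle of Bedford and Taylor~\cite{BT,Ta}.
Theorem~\ref{CW} is an elementary case of the Chern-Weil formulas that come
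from the theory of non-pluripolar products~\cite{BEGZ,BBHJ,Xia}.
Logarithmic bounds for Hodge norms are well known~\cite[Theorem~5.21]{CKS},
as is their use together with positivity~\cite{Br,FF}. The one-variable
expansion in \S\ref{ext} is as in Wang~\cite{Wa}, and Segre forms are
applied to singular metrics in~\cite{LRRS,Xia}. None of these results is
assumed here. Our contribution is to reduce the theorem to special cases of
them that can be proved directly in a few lines.

After fixing notation in \S\ref{pre}, we compare volumes in \S\ref{com} and
bound the Hodge norms in \S\ref{ext}. Theorems~\ref{thm11} and~\ref{thm12}
follow in \S\ref{vol}. The last section is needed only for
Theorem~\ref{thm13}.

\section{Preliminaries}\label{pre}

We write $dd^c=\bb\pa\bar\pa$, and we attach to a Hermitian form
$(g_{i\bar j})$ the $(1,1)$-form $\bb\sum g_{i\bar j}dz_i\wedge d\bar z_j$.
Chern forms carry the usual normalization, so that the Ricci form is
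$-dd^c\log\det(g_{i\bar j})$. Subvarieties are algebraic, and integrals are
taken over their smooth parts. By additivity we may take them irreducible.
The letter $C$ denotes a large constant that may change from line to line.

Let $H=F^0\supset\cdots\supset F^n$ be a variation of Hodge structure of
weight $n$, with flat connection $\nabla$ and polarization $Q$. The Hodge
decomposition is orthogonal for the flat Hermitian form
$S(u,v)=(\sqrt{-1})^nQ(u,\bar v)$, and the Hodge norm is defined by the
metric $h$ which equals $(-1)^{n-p}S$ on $H^{p,n-p}$. Hence, for any basis
$e_1,\dots,e_r$ of a fiber of $F^p$,
\begin{equation}\label{gram}
\|e_1\wedge\cdots\wedge e_r\|^2=\bigl|\det\bigl(S(e_a,e_b)\bigr)\bigr|.
\end{equation}
For a $(1,0)$-vector $\xi$, let $\theta_p(\xi):F^p/F^{p+1}\to F^{p-1}/F^p$
be the map induced by $\nabla_\xi$.

A \emph{Weil-Petersson variety} \cite[Definition~2.1]{LS} is a
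quasi-projective orbifold $M$ carrying such a variation. Of the conditions
imposed on it there, we use the following.
\begin{enumerate}
\item $F^n$ is a line bundle, and $\omega_{WP}=c_1(F^n,h)$ is a K\"ahler
form.
\item The map $\theta_n:TM\to E:=\Hom(F^n,F^{n-1}/F^n)$ is an
isomorphism.\footnote{In \cite{LS} this is written $TM=F^{n-1}/F^n$, the
twist by $F^n$ being understood.}
\item A finite covering and a desingularization give a surjective map
$\pi:M'\to M$, where $M'$ is the complement of a normal crossing divisor
$Y$ in a projective manifold $\bar{M'}$, and the pulled-back variation has
unipotent monodromy around $Y$.
\end{enumerate}
Moduli spaces of polarized Calabi-Yau manifolds are the main examples. We
keep the same notation for bundles and forms after pulling them back to
$M'$.

We quote two classical facts. The first is a component of the equation
$\nabla^2=0$; see \cite[Theorem~5.2]{Gr} or \cite[Lemma~7.18]{Sch}.

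\begin{theorem}[Griffiths]\label{griffiths}
The curvature $\Theta$ of $(F^p/F^{p+1},h)$ satisfies
\[
\langle\Theta(\xi,\bar\xi)v,v\rangle
=\|\theta_p(\xi)v\|^2-\|\theta_{p+1}(\xi)^*v\|^2.
\]
\end{theorem}

The second is the qualitative part of the Nilpotent Orbit theorem
\cite[Theorems~4.9 and~4.12]{Sch}.

\begin{theorem}[Schmid]\label{schmid}
Consider a polarized variation of Hodge structure on
$(\Delta^*)^k\times\Delta^{m-k}$ with unipotent monodromy operators
$e^{N_1},\dots,e^{N_k}$. Put $z_j=e^{2\pi\sqrt{-1}w_j}$ for $j\leq k$, and
regard $F^\bullet$, on the universal cover, as a varying flag in a fixed
vector space.
\begin{enumerate}
\item[(a)] The flag $\Psi(z)=e^{-\sum w_jN_j}F^\bullet$ extends
holomorphically to $\Delta^m$.
\item[(b)] If $k=m=1$, then $e^{w_1N_1}\Psi(0)$ is a Hodge structure
polarized by $Q$ whenever $\operatorname{Im}w_1$ is large.
\end{enumerate}
\end{theorem}

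Put $L_p=\det F^p$ and $\lambda_p=c_1(L_p,h)$.

\begin{lemma}\label{pos}
The form $\lambda_p$ corresponds to the Hermitian form
$\|\theta_p(\xi)\|^2$, where the norm is the Hilbert-Schmidt norm. In
particular $\lambda_p\geq0$. Moreover,
\begin{equation}\label{ric}
\omega_{WP}=\lambda_n,\qquad\Ric(\omega_{WP})=\lambda_{n-1}-(m+1)\lambda_n.
\end{equation}
\end{lemma}

{\bf Proof.} By Theorem~\ref{griffiths}, the curvature of
$\det(F^j/F^{j+1})$ is $\|\theta_j(\xi)\|^2-\|\theta_{j+1}(\xi)\|^2$. The
sum over $j\geq p$ telescopes to $\|\theta_p(\xi)\|^2$. For $p=n$ this says
that $\theta_n:TM\to E$ is an isometry. So the Ricci form is the Chern form
of $\det E=L_{n-1}\otimes L_n^{-(m+1)}$.
\qed

\section{Comparison of volumes}\label{com}

This section involves no Hodge theory. An \emph{exhaustion function} is a
smooth real function $v$ for which all the sets $\{v\leq t\}$ are compact.

\begin{lemma}\label{comp}
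Let $\alpha,\beta$ be smooth, closed, semipositive $(1,1)$-forms on a
complex manifold $Z$ of dimension $q$. If $\beta-\alpha=dd^cv$ for an
exhaustion function $v$, then $\int_Z\alpha^q\leq\int_Z\beta^q$.
\end{lemma}

{\bf Proof.} We have $\beta^q-\alpha^q=dd^cv\wedge T$, where
$T=\sum_{j=0}^{q-1}\alpha^j\wedge\beta^{q-1-j}$ is closed. Let $\chi$ be a
smooth nonincreasing function, equal to $1$ on $(-\infty,0]$ and to $0$ on
$[1,\infty)$. Since $\chi(v-t)$ has compact support, Stokes' theorem gives
\[
\int_Z\chi(v-t)\,(\beta^q-\alpha^q)
=-\int_Z\chi'(v-t)\,\bb\,\pa v\wedge\bar\pa v\wedge T\geq0.
\]
The inequality holds because $\chi'\le 0$ and a product of $q$ semipositive
$(1,1)$-forms is nonnegative. Let $t\to\infty$, and apply monotone
convergence to $\alpha^q$ and to $\beta^q$ separately.
\qed

\medskip

Now let $\bar Z$ be a projective manifold, let $Y$ be an effective divisor
on it, and put $Z=\bar Z\setminus Y$. Let $\sigma$ be the canonical section
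of $\mathcal O(Y)$, and choose a smooth metric on $\mathcal O(Y)$ such that
\[
\psi=-\log\|\sigma\|^2\geq2.
\]
Then $\psi$ is an exhaustion function on $Z$, and $dd^c\psi$ is the
restriction of a smooth closed form $\eta$ on $\bar Z$, namely the Chern
form of $\mathcal O(Y)$.

\begin{definition}
A Hermitian holomorphic vector bundle $(V,h)$ on $Z$ is \emph{log bounded}
if it extends to a holomorphic vector bundle $\bar V$ on $\bar Z$ with a
smooth metric $h^0$ such that $\psi^{-C}h^0\leq h\leq\psi^Ch^0$ on $Z$.
\end{definition}

\begin{theorem}\label{CW}
Let $(\Lambda_1,h_1),\dots,(\Lambda_q,h_q)$ be log bounded line bundles on
$Z$ whose Chern forms $\alpha_i$ are semipositive. For every
$q$-dimensional subvariety $X\subset Z$, with closure
$\bar X\subset\bar Z$,
\[
\int_X\alpha_1\wedge\cdots\wedge\alpha_q
=\bar\Lambda_1\cdots\bar\Lambda_q\cdot\bar X\in\mathbb Z.
\]
\end{theorem}

{\bf Proof.} Pulling everything back to a desingularization of $\bar X$, we
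may assume that $\bar X=\bar Z$. Write $h_i=e^{-u_i}h_i^0$, and let
$\gamma_i$ be the Chern form of $h_i^0$. Then
\[
\alpha_i=\gamma_i+dd^cu_i,\qquad|u_i|\leq C\log\psi.
\]
Choose also a K\"ahler form $\alpha_0=\gamma_0$ on $\bar Z$, and put
$u_0=0$. For positive numbers $t_0,\dots,t_q$, set
\[
\alpha=\sum t_i\alpha_i,\qquad\gamma=\sum t_i\gamma_i,\qquad u=\sum t_iu_i.
\]
We restrict $(t_0,\dots,t_q)$ to the open set on which $\gamma$ is a
K\"ahler form on $\bar Z$. This set is not empty, as one sees by taking
$t_0$ large.

For small $\eps>0$ the forms $\gamma\pm\eps\eta$ are positive, and
\[
\alpha-(\gamma-\eps\eta)=dd^c(\eps\psi+u),\qquad
(\gamma+\eps\eta)-\alpha=dd^c(\eps\psi-u).
\]
Since $u=O(\log\psi)$, both $\eps\psi+u$ and $\eps\psi-u$ are exhaustion
functions. By Lemma~\ref{comp},
\[
\int_{\bar Z}(\gamma-\eps\eta)^q\leq\int_Z\alpha^q
\leq\int_{\bar Z}(\gamma+\eps\eta)^q.
\]
Letting $\eps\to0$, we get $\int_Z\alpha^q=\int_{\bar Z}\gamma^q<\infty$.

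The terms in the expansion of $\alpha^q$ are nonnegative, so each of them
is integrable. Thus the two sides of the last equality are polynomials in
$t_0,\dots,t_q$ that agree on a nonempty open set. Comparing the
coefficients of $t_1\cdots t_q$ proves the theorem.
\qed

\section{Extension of the determinant bundles}\label{ext}

We return to $M'=\bar{M'}\setminus Y$, with $\psi$ as in \S\ref{com}.

\begin{lemma}\label{frames}
Every point of $\bar{M'}$ has a neighborhood $U$ such that $H$ has a
holomorphic frame $e_1,e_2,\dots$ on $U\setminus Y$ with the following
properties. For each $p$, the first $r=\rank F^p$ vectors span $F^p$, and
\[
|S(e_a,e_b)|\leq\psi^C,\qquad
C^{-1}\leq\|e_1\wedge\cdots\wedge e_r\|^2\leq\psi^C.
\]
\end{lemma}

{\bf Proof.} Only points of $Y$ need attention. Take coordinates centered
at the point, with $Y=\{z_1\cdots z_k=0\}$. By Theorem~\ref{schmid}(a),
there is a basis $A_1(z),A_2(z),\dots$ adapted to the flag $\Psi(z)$ and
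holomorphic near a closed polydisk $U=\{|z_j|\leq\delta,\ 1\leq j\leq m\}$.
The sections
\begin{equation}\label{frame}
e_a=e^{\sum w_jN_j}A_a(z)
\end{equation}
of $H$ are single-valued, and they form a frame adapted to $F^\bullet$.

\emph{The upper bounds.} Let
$y_j=\operatorname{Im}w_j=\frac1{2\pi}\log\frac1{|z_j|}$, so that
$0<y_j\leq C\psi$. The $N_j$ commute, are real, and are skew with respect
to $Q$. Therefore
\[
S(e_a,e_b)=S\bigl(e^{2\sqrt{-1}\sum y_jN_j}A_a(z),A_b(z)\bigr).
\]
As the $N_j$ are nilpotent, this is a polynomial in $y_1,\dots,y_k$ whose
coefficients are smooth on $U$. Together with \eqref{gram}, this gives both
upper bounds.

\emph{The lower bound.} By Lemma~\ref{pos}, the function
$\phi=-\log\|e_1\wedge\cdots\wedge e_r\|^2$ is plurisubharmonic off $Y$. We
must bound it from above. Fix $z'=(z_2,\dots,z_m)$ with
$z_2\cdots z_k\neq0$, and fix $w_2,\dots,w_k$ accordingly. As $z_1\to0$,
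\[
\det\bigl(S(e_a,e_b)\bigr)_{a,b\leq r}=P(y_1)+O\bigl(|z_1|\,y_1^C\bigr)
=P(y_1)+o(1),
\]
where the polynomial $P$ is the Gram determinant, for $S$, of the vectors
$e^{\sum w_jN_j}A_a(0,z')$ with $a\leq r$. Apply Theorem~\ref{schmid}(b) to
the variation restricted to the punctured $z_1$-disk. It shows that for
large $y_1$ these vectors are a basis of the subspace $F^p$ of a polarized
Hodge structure. So $P\not\equiv0$, by \eqref{gram}. A nonzero polynomial
is bounded away from zero near infinity. Hence the subharmonic function
$\phi(\,\cdot\,,z')$ is bounded above near $z_1=0$.

We do not need this bound to be uniform in $z'$. It allows us to apply the
maximum principle to $\phi+\eps\log|z_1/\delta|$ on the punctured disk, and
letting $\eps\to0$ gives
\[
\phi(z_1,z')\leq\max_{|\zeta|=\delta}\phi(\zeta,z').
\]
Repeat this for $z_2,\dots,z_k$ in turn. It follows that $\phi$ is bounded
on $U\setminus Y$ by its maximum on $U\cap\{|z_1|=\cdots=|z_k|=\delta\}$,
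which is a compact set disjoint from $Y$.
\qed

\begin{cor}\label{logb}
Each $(L_p,h)$ is log bounded on $M'$.
\end{cor}

{\bf Proof.} Cover $\bar{M'}$ by the interiors of finitely many of the sets
$U$. On an overlap, the two frames $e_1\wedge\cdots\wedge e_r$ of $L_p$
differ by a function $f$ which is holomorphic off $Y$ and satisfies
$|f|^{\pm1}\leq\psi^C$. By Cauchy's estimates, the Laurent expansions of
$f$ and $1/f$ along $Y$ contain no negative powers. So $f$ extends across
$Y$ without zeros. These transition functions define $\bar L_p$, and
Lemma~\ref{frames} is the required bound.
\qed

\section{Volume and first Chern class}\label{vol}

{\bf Proof of Theorems~\ref{thm11} and~\ref{thm12}.} Choose a
$q$-dimensional subvariety $X'\subset M'$ such that $\pi:X'\to X$ is
dominant, and let $d$ be the degree of this map. To find one, take a
component of $\pi^{-1}(X)$ that dominates $X$, cut it by general
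hyperplanes if its dimension exceeds $q$, and pass to a dominating
component.

By Lemma~\ref{pos} and Corollary~\ref{logb}, Theorem~\ref{CW} applies to
each monomial $\lambda_{n-1}^j\wedge\lambda_n^{q-j}$ on $X'$. Expanding by
means of \eqref{ric}, we obtain absolute convergence and the formula
\begin{equation}\label{main}
\int_X\Ric(\omega_{WP})^k\wedge\omega_{WP}^l
=\frac1d\,\bigl(\bar L_{n-1}-(m+1)\bar L_n\bigr)^k\cdot\bar L_n^{\,l}
\cdot\bar{X'}\ \in\ \frac1d\,\mathbb Z.
\end{equation}
Theorem~\ref{thm11} is the case $X=M$, $k=0$.
\qed

\begin{rem}
The subvariety $X$ may be singular, and it may lie in the orbifold locus of
$M$. If orbifold integrals are divided by the order of the generic isotropy
group, only the denominator in \eqref{main} changes.
\end{rem}

\begin{rem}
Even if the monodromy in condition (3) is only quasi-unipotent, this proof
needs no further global covering. Apply Lemma~\ref{frames} on the local
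coverings $z_j=\tau_j^\nu$, $j\leq k$, for a suitable fixed $\nu$. Multiply
the $\nu^k$ translates of $e_1\wedge\cdots\wedge e_r$ under the deck group,
and raise the product to the power $\nu^{m-k}$. The result is a frame of
$L_p^{\nu^m}$ with bounds of the same kind. So this power of $L_p$ is log
bounded, which is enough for rationality.
\end{rem}

\section{Induced metrics and higher Chern classes}\label{higher}

We first pass from the determinant bundles to $E$.

\begin{lemma}\label{E}
The bundle $E$ is log bounded on $M'$. The map $\theta_n:TM'\to E$ is
algebraic for the algebraic structure defined by $\bar E$.
\end{lemma}

{\bf Proof.} Use the frame of Lemma~\ref{frames}, and let
$r=\rank F^{n-1}$. The maps $f_a:e_1\mapsto e_a\bmod F^n$, for
$2\leq a\leq r$, form a frame of $E$. Projecting $e_a$ onto $H^{n-1,1}$, we
find
\[
\|f_a\|^2=\frac{|S(e_1,e_a)|^2-S(e_1,e_1)S(e_a,e_a)}{\|e_1\|^4}\leq\psi^C.
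\]
On the other hand,
\[
\|f_2\wedge\cdots\wedge f_r\|^2
=\frac{\|e_1\wedge\cdots\wedge e_r\|^2}{\|e_1\|^{2r}}\geq\psi^{-C}.
\]
Thus the Gram matrix of the $f_a$ has trace at most $\psi^C$ and
determinant at least $\psi^{-C}$. After enlarging $C$, all its eigenvalues
lie in $[\psi^{-C},\psi^C]$. As in Corollary~\ref{logb}, the transition
matrices between such frames and their inverses extend across $Y$. They
define $\bar E$.

Differentiating \eqref{frame} shows that the coefficients of $\nabla e_1$
in the frame $e_a$ have at most simple poles along $Y$. So $\theta_n$ is
meromorphic on the projective manifold $\bar{M'}$, and hence algebraic.
\qed

\medskip

Let $V$ be a Hermitian holomorphic bundle of rank $\rho$ on any complex
manifold, let $P(V)$ be its bundle of lines, and let $\Xi$ be the Chern
form of $\mathcal O_{P(V)}(1)$. We use two standard pointwise formulas;
both are computed in~\cite[\S2]{Di}, and the second goes back
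to~\cite[Proposition~6]{Mo}.
\begin{enumerate}
\item[(i)] At a point $[v]$ with $\|v\|=1$, the form
$\Xi+\bb\langle\Theta_Vv,v\rangle$ is the Fubini-Study form of the fiber,
extended by zero in the horizontal directions. In particular it is
semipositive.
\item[(ii)] The integral of $\Xi^{\rho-1+j}$ along the fibers is the Segre
form $s_j(V)$, defined by $\bigl(\sum s_j(V)\bigr)\wedge\bigl(\sum
c_j(V)\bigr)=1$.
\end{enumerate}

{\bf Proof of Theorem~\ref{thm13}.} We may assume $q\geq1$. Take $X'$ and
$d$ as in \S\ref{vol}, and shrink $X'$ to a smooth Zariski open subset that
is an unramified covering of its image. By Lemmas~\ref{pos} and~\ref{E},
$\theta_n$ identifies $\pi^*V$ isometrically with an algebraic subbundle
$V'$ of $E|_{X'}$, namely $E|_{X'}$ itself or $\theta_n(TX')$. Let $\rho$
be its rank. Chern forms are polynomials in Segre forms with integer
coefficients, so it suffices to treat products of Segre forms.

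Consider the $s$-fold fiber products
\[
W=P(V')\times_{X'}\cdots\times_{X'}P(V')\ \subset\
Z=P(E)\times_{M'}\cdots\times_{M'}P(E).
\]
The corresponding fiber product of copies of $P(\bar E)$ is a projective
manifold $\bar Z$, and $Z$ is the complement in it of the pull-back of $Y$.
Let $\mathcal O_i(1)$ and $\Xi_i$ be the line bundle and the form coming
from the $i$-th factor. By Lemma~\ref{E}, $\mathcal O_i(1)$ is log bounded.
Since $E=(F^{n-1}/F^n)\otimes L_n^{-1}$, Theorem~\ref{griffiths} and
Lemma~\ref{pos} give
\[
\bb\langle\Theta_Ev,v\rangle\leq\lambda_{n-1}-\lambda_n\leq\lambda_{n-1}
\qquad\text{for }\|v\|=1.
\]
So $\Xi_i+\lambda_{n-1}\geq0$, by (i). Theorem~\ref{CW} therefore applies
to the bundles $\mathcal O_i(1)\otimes L_{n-1}$, $L_{n-1}$ and $L_n$, and
to the closure of $W$ in $Z$. By multilinearity, every monomial of degree
$\dim W$ in $\Xi_1,\dots,\Xi_s,\lambda_n$ is absolutely integrable on $W$,
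and its integral is an integer. By (ii) and Fubini's theorem,
\[
d\int_Xs_{k_1}(V)\wedge\cdots\wedge s_{k_s}(V)\wedge\omega_{WP}^l
=\int_W\Xi_1^{\rho-1+k_1}\wedge\cdots\wedge\Xi_s^{\rho-1+k_s}
\wedge\lambda_n^l\ \in\ \mathbb Z,
\]
and the integral on the left converges absolutely.
\qed

\begin{rem}
The degeneration orders of~\cite{LS} can be recovered afterwards. Suppose
that $M'=M$, and let $\sum\mu_iY_i$ be the divisor of the meromorphic
section $\det\theta_n$ of $K_{\bar M}\otimes\det\bar E$, where the $Y_i$
are the components of $Y$. By Lemma~\ref{E}, near a general point of
$Y_i=\{z_1=0\}$ the function $\det(g_{a\bar b})/|z_1|^{2\mu_i}$ lies
between $\psi^{-C}$ and $\psi^C$. So $\mu_i$ is the degeneration order of
the volume form along $Y_i$. Since
$\det\bar E=\bar L_{n-1}\otimes\bar L_n^{\,-(m+1)}$, formula \eqref{main}
takes the form of \cite[Corollary~1.1]{LS}:
\[
\int_M\Ric(\omega_{WP})^k\wedge\omega_{WP}^l
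=\Bigl(-K_{\bar M}+\sum\mu_iY_i\Bigr)^k\cdot\bar L_n^{\,l}.
\]
\end{rem}

\end{document}
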